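\documentclass[reqno]{amsproc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[The dual complementary polynomial by a bijection]
{A short bijective proof that the dual complementary polynomial of a graph is its rank generating polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chen proved that Whitney's rank generating polynomial $R_G(p,q)$ counts
triples $(\rho,f,g)$, where $\rho$ represents a cut-Eulerian equivalence
class of orientations, $f$ is an integer tension with values in $[0,p]$,
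and $g$ is an integer flow with values in $[0,q]$. This interprets the
Tutte polynomial at all positive integers. We give a short bijective
proof. We regard $\rho$ as a vertex of the unit cube and record the point
$\rho+f/p+g/q$ together with the residues of $f$ and $g$. That this is a
bijection follows from two elementary lemmas. No reciprocity law,
convolution formula or deletion-contraction argument is used. Ehrhart's
theorem enters only to include the cases $p=0$ and $q=0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a finite graph, with loops and multiple edges allowed.
For $X\subseteq E$, let $r(X)$ be the size of a maximal forest in $X$, and
put $n(X)=|X|-r(X)$. The \emph{rank generating polynomial} and the
\emph{Tutte polynomial} of $G$ are
\[
R_G(x,y)=\sum_{X\subseteq E}x^{r(E)-r(X)}y^{n(X)},\qquad
T_G(x,y)=R_G(x-1,y-1).
\]
Many values of $T_G$ count objects built from orientations. Stanley
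\cite{Stanley} showed that $T_G(2,0)$ counts acyclic orientations, and
Gioan \cite{Gioan} that $T_G(1,1)$ counts orientations up to reversal of
directed circuits and cuts. Breuer and Sanyal \cite{BS}, following Reiner
\cite{Reiner}, interpreted $T_G(p+1,q+1)$ for $p,q\ge1$ by modular tensions
and flows. Chen \cite{Chen} found an interpretation at all positive
integers by integer tensions and flows. The present paper gives a simpler
proof of Chen's theorem.

Call two orientations $\rho,\sigma$ \emph{cut-Eulerian equivalent}, written
$\rho\sim\sigma$, if the set of edges on which they differ is a disjoint
union, possibly empty, of directed bonds and directed circuits of
$(G,\rho)$. This is an equivalence relation, as Lemma~\ref{coset} will show
again. Let $\Rep$ be any set containing exactly one orientation from each
class. For integers $p,q\ge0$, let $\bar\kappa_\rho(G;p,q)$ be the number of
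pairs $(f,g)$, where $f$ is an integer tension and $g$ is an integer flow
of $(G,\rho)$, such that
\[
0\le f(e)\le p,\qquad 0\le g(e)\le q\qquad\text{for all }e\in E.
\]
The \emph{dual modular complementary polynomial} of \cite[Section~4]{Chen}
is the counting function
\[
\bar\kappa(G;p,q)=\sum_{\rho\in\Rep}\bar\kappa_\rho(G;p,q).
\]
We prove the following two statements, which are Theorem~1.3 and
Corollary~1.4 of \cite{Chen}.

\begin{theorem}[Chen]\label{main}
For every choice of $\Rep$ and all integers $p,q\ge0$,
\[
\bar\kappa(G;p,q)=R_G(p,q).
\]
In particular, $\bar\kappa$ is a polynomial and does not depend on $\Rep$.
\end{theorem}

\begin{cor}[Chen]\label{tutte}
For positive integers $p,q$, the value $T_G(p,q)$ is the number of triples
$(\rho,f,g)$ in which $\rho\in\Rep$, $f$ is a tension of $(G,\rho)$ with
values in $\{0,\dots,p-1\}$, and $g$ is a flow of $(G,\rho)$ with values in
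$\{0,\dots,q-1\}$.
\end{cor}

Two proofs are given in \cite{Chen}. The first determines the fibers of
reduction modulo $(p,q)$ on a union of open polytopes, using lemmas from
\cite{ChenI,ChenII}. It thereby computes $R_G$ at negative integers, and
returns to positive integers by Ehrhart reciprocity. The second combines
the convolution formula of Kook, Reiner and Stanton \cite{KRS} with the
one-variable decomposition and reciprocity theorems of
\cite{ChenI,ChenII}. Both separate each orientation into an acyclic part
and a totally cyclic part. Our proof needs none of these steps. For
$p,q\ge1$ it is a single bijection (Proposition~\ref{bijection}) between
Chen's triples and those of Breuer and Sanyal, whose number is read off
from the definition of $R_G$. The decomposition formula of
\cite[Theorem~1.2(b)]{Chen}, on which the first proof rests, comes out as
a by-product (Corollary~\ref{decomposition}).

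Several ingredients are known. Lemma~\ref{coset} is a form of the theorem
that the Jacobian of $G$ acts simply transitively on Gioan's classes, due
to Backman \cite{Backman} and, for regular matroids, to Backman, Baker and
Yuen \cite{BBY}. We prove it directly by choosing a shortest vector in a
coset, a device familiar from the study of cut and flow lattices
\cite{BHN}. Points of the cube serve as continuous orientations in
\cite{BBY}, and encode modular flows with reorientations in \cite{BS}.
Proposition~\ref{count} is the count of \cite{Reiner,BS}; see also
\cite[Proposition~5.1]{Chen}. The substitution $f(e)\mapsto p-f(e)$ on
reversed edges, used in \cite[Section~4]{Chen}, is implicit in our map.
Related interpretations for regular matroids are due to Kochol
\cite{Kochol}, whose text was not available to us for comparison. What we
add is the bijection, and the sign argument of Lemma~\ref{sign} that
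verifies it.

\section{Preliminaries}

Every edge, including a loop, has two orientations. Let $\rho$ be an
orientation of $G$ and $A$ an abelian group. A function $f\in A^E$ is an
\emph{$A$-tension} of $(G,\rho)$ if there is a potential $\pi\in A^V$ with
$f(e)=\pi(u)-\pi(v)$ whenever $e$ points from $u$ to $v$. A function
$g\in A^E$ is an \emph{$A$-flow} if inflow equals outflow at every vertex.
A \emph{bond} is a minimal nonempty cut, and it is \emph{directed} if all
its edges cross it in the same direction. We write $\Z_k=\Z/k\Z$. The
following facts are textbook material.

\begin{lemma}\label{basic}
In any digraph $(G,\rho)$ the following hold.
\begin{enumerate}
\item[(a)] $\sum_e a(e)b(e)=0$ for every real tension $a$ and real flow $b$.
\item[(b)] Every $\Z_k$-tension lifts to an integer tension, uniquely up to
adding $k$ times an integer tension, and likewise for flows. There are
$k^{r(E)-r(X)}$ $\Z_k$-tensions vanishing on $X$, and $k^{n(X)}$
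$\Z_k$-flows vanishing outside $X$.
\item[(c)] An edge set is a disjoint union of directed bonds (circuits) if
and only if its indicator function is a tension (flow).
\item[(d)] Every edge lies in the support of a $0$-$1$ tension or of a
$0$-$1$ flow.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $a$ in terms of a potential and collect the terms at each vertex.

(b) Extend a maximal forest in $X$ to a maximal forest $B$ of $G$. Over any
abelian group, a tension is determined by arbitrary values on $B$, and a
flow by arbitrary values outside $B$. This gives the assertion on lifts,
and shows that an integer-valued real tension is a $\Z$-tension. The
tensions vanishing on $X$ have free values on $B-X$, and the flows
vanishing outside $X$ have free values on $X-B$.

(c) Necessity is clear. From the support of a $0$-$1$ flow, directed
circuits can be removed one at a time. The support of a $0$-$1$ tension
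with integer potential $\pi$ is the disjoint union of the directed cuts
leaving the sets $\{\pi\ge j\}$, $j\in\Z$. Each such cut splits into the
directed bonds from a component $S$ of $G[\{\pi\ge j\}]$ to an adjacent
component of $G-S$.

(d) Let $e$ point from $u$ to $v$, and let $S$ be the set of vertices from
which $u$ can be reached. If $v\in S$, then $e$ lies on a directed circuit.
Otherwise take the tension whose potential is the indicator of $S$.
\end{proof}

Fix a reference orientation $\varepsilon$. From now on, tensions and flows
belong to $(G,\varepsilon)$ unless another orientation is named. Let $\TT$
and $\FF$ be the groups of integer tensions and integer flows. By
Lemma~\ref{basic}(a), $\TT\cap\FF=\{0\}$.

Let $I=[0,1]^E$. We identify an orientation $\rho$ with the vertex of $I$
that equals $1$ on the edges where $\rho$ is opposite to $\varepsilon$.
Pointwise multiplication by the sign vector $s_\rho=1-2\rho$ exchanges the
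tensions and flows of $(G,\rho)$ with those of $(G,\varepsilon)$. For
$a\in\R^E$, checking the cases $\rho(e)=0$ and $\rho(e)=1$ gives
\begin{equation}\label{cube}
s_\rho a\in I\iff \rho+a\in I.
\end{equation}
Hence, for $p,q\ge1$,
\begin{equation}\label{kappa}
\bar\kappa_\rho(G;p,q)=\#\{(f,g)\in\TT\times\FF:\
\rho+f/p\in I,\ \rho+g/q\in I\}.
\end{equation}
Also, $s_\rho(\sigma-\rho)$ is the indicator of the set on which $\rho$ and
$\sigma$ differ. So by Lemma~\ref{basic}(c) and \eqref{cube},
\begin{equation}\label{equiv}
\rho\sim\sigma\iff
\sigma=\rho+f+g\ \text{ with } f\in\TT,\ g\in\FF,\ \rho+f\in I,\ \rho+g\in I.
\end{equation}

\section{Integral tension-flows and orientations}

The first lemma replaces the two constraints in \eqref{kappa} and
\eqref{equiv} by a constraint on one point of the cube.

\begin{lemma}\label{sign}
For an orientation $\rho$, a real tension $a$ and a real flow $b$, the
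following are equivalent.
\begin{enumerate}
\item[(i)] $\rho+a\in I$ and $\rho+b\in I$.
\item[(ii)] $\rho+a+b\in I$, and at each edge $e$ at least one of
$a(e),b(e)$ is an integer.
\end{enumerate}
When they hold, $a$ and $b$ have disjoint supports.
\end{lemma}

\begin{proof}
Under (i), $a(e)$ and $b(e)$ both lie in $[0,1]$ or both lie in $[-1,0]$.
So $a(e)b(e)\ge0$ for all $e$. Under (ii) we have $|a(e)+b(e)|\le1$, which
is impossible for two nonzero numbers of the same sign when one of them is
an integer. So $a(e)b(e)\le0$ for all $e$.

Since $\sum_e a(e)b(e)=0$, either condition forces $a(e)b(e)=0$ for all
$e$. When $a$ and $b$ have disjoint supports, (i) and (ii) say the same
thing at every edge.
\end{proof}

\begin{lemma}\label{coset}
The relation $\sim$ is congruence modulo $\TT\oplus\FF$, and every coset of
$\TT\oplus\FF$ in $\Z^E$ contains an orientation. Consequently each
$z\in\Z^E$ has a unique expression
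\[
z=\rho+f+g,\qquad \rho\in\Rep,\quad f\in\TT,\quad g\in\FF.
\]
\end{lemma}

\begin{proof}
If $\sigma=\rho+f+g$ with $f\in\TT$ and $g\in\FF$, then condition (ii) of
Lemma~\ref{sign} holds for $f$ and $g$. So the last two conditions in
\eqref{equiv} are automatic, which proves the first assertion.

In a given coset choose $z$ minimizing
$\sum_e\operatorname{dist}(z(e),\{0,1\})$, and suppose that
$z(e_0)\notin\{0,1\}$. Define an orientation $\rho$ by $\rho(e)=0$ if
$z(e)\le0$ and $\rho(e)=1$ if $z(e)\ge1$. By Lemma~\ref{basic}(d), there is
a $0$-$1$ tension or flow $c$ of $(G,\rho)$ with $c(e_0)=1$. The vector
$z+s_\rho c$ lies in the same coset as $z$. On the support of $c$, adding
$s_\rho c$ interchanges the values $0$ and $1$, and moves every other value
one step closer to $\{0,1\}$. This contradicts minimality. Hence $z$ is an
orientation.
\end{proof}

\section{Modular tension-flows and the Tutte polynomial}

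Let $p,q$ be positive integers. Let $U$ be the set of triples
$(h,\bar f,\bar g)$ in which $\bar f$ is a $\Z_p$-tension, $\bar g$ is a
$\Z_q$-flow, and $h\in\R^E$ satisfies
\[
h\equiv \bar f/p+\bar g/q \pmod{\Z^E}.
\]
Let $W\subseteq U$ consist of the triples for which $h\in I$ and
$\bar f,\bar g$ have disjoint supports.

\begin{prop}\label{count}
$|W|=R_G(p,q)$.
\end{prop}

\begin{proof}
Fix $\bar f,\bar g$ with disjoint supports. On these supports
$\bar f/p+\bar g/q$ is nonzero modulo $1$, so $h(e)\in(0,1)$ is determined.
At every other edge, $h(e)$ may be $0$ or $1$. Thus choosing $h$ amounts to
choosing the set $X=\supp\bar g\cup\{e:h(e)=1\}$, subject only to the
condition that $\bar f$ vanish on $X$ and $\bar g$ vanish outside $X$. By
Lemma~\ref{basic}(b), a given $X$ occurs for exactly
$p^{r(E)-r(X)}q^{n(X)}$ pairs $(\bar f,\bar g)$. Now sum over $X$.
\end{proof}

\begin{prop}\label{bijection}
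The map
\[
\Phi(\rho,f,g)=\bigl(\rho+f/p+g/q,\ \ f\bmod p,\ \ g\bmod q\bigr)
\]
is a bijection from $\Rep\times\TT\times\FF$ onto $U$. Moreover,
$\Phi(\rho,f,g)\in W$ if and only if $\rho+f/p\in I$ and $\rho+g/q\in I$.
\end{prop}

\begin{proof}
Given $(h,\bar f,\bar g)\in U$, choose lifts $f_0\in\TT$ of $\bar f$ and
$g_0\in\FF$ of $\bar g$. Then $z=h-f_0/p-g_0/q$ lies in $\Z^E$. By
Lemma~\ref{basic}(b), the general lifts are $f=f_0+pf_1$ and $g=g_0+qg_1$
with $f_1\in\TT$ and $g_1\in\FF$. The equation $h=\rho+f/p+g/q$ becomes
$z=\rho+f_1+g_1$, which has exactly one solution by Lemma~\ref{coset}. So
$\Phi$ is a bijection.

The condition $\Phi(\rho,f,g)\in W$ is precisely condition (ii) of
Lemma~\ref{sign} for $a=f/p$ and $b=g/q$. That lemma gives the second
assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{tutte}]
For $p,q\ge1$, equation \eqref{kappa} and the two propositions give
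\[
\bar\kappa(G;p,q)=|\Phi^{-1}(W)|=|W|=R_G(p,q).
\]

To include zero arguments we use Ehrhart's theorem \cite[Chapter~3]{BR}: if
$P\subseteq\R^d$ is a nonempty convex polytope with integer vertices, then
one polynomial in $k$ equals $|kP\cap\Z^d|$ for all integers $k\ge0$. Let
$P_\rho$ and $Q_\rho$ be the sets of real tensions and real flows of
$(G,\rho)$ that lie in $I$. They are rational polytopes containing $0$, and
\[
\bar\kappa(G;p,q)=\sum_{\rho\in\Rep}
|pP_\rho\cap\Z^E|\cdot|qQ_\rho\cap\Z^E|\qquad(p,q\ge0).
\]
Choose an integer $m\ge1$ such that all $mP_\rho$ and $mQ_\rho$ have
integer vertices. For fixed $q\ge1$, the difference
$\bar\kappa(G;mk,q)-R_G(mk,q)$ is a polynomial function of $k\ge0$. It
vanishes for all $k\ge1$, hence also at $k=0$. This settles $p=0$,
$q\ge1$. The same argument in the second variable, with $p\ge0$ fixed,
settles $q=0$.

The corollary is the theorem at $(p-1,q-1)$.
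\end{proof}

Since $\Rep$ is arbitrary, changing one representative shows that
$\bar\kappa_\rho=\bar\kappa_\sigma$ whenever $\rho\sim\sigma$.

The bijection also restricts to the interior of the cube. A tension and a
flow are \emph{complementary} if exactly one of them is nonzero at each
edge. For $p,q\ge1$, let $\kappa(G;p,q)$ count complementary pairs of a
$\Z_p$-tension and a $\Z_q$-flow. Let $\kappa_\rho(G;p,q)$ count
complementary pairs of an integer tension $f$ and an integer flow $g$ of
$(G,\rho)$ with $0\le f<p$ and $0\le g<q$.

\begin{cor}[Chen]\label{decomposition}
$\kappa(G;p,q)=\sum_{\rho\in\Rep}\kappa_\rho(G;p,q)$.
\end{cor}

\begin{proof}
The left side counts the elements of $W$ with $h\in(0,1)^E$. For
$(\rho,f,g)\in\Phi^{-1}(W)$, the supports of $f$ and $g$ are disjoint by
Lemma~\ref{sign}. So $h\in(0,1)^E$ holds exactly when $(s_\rho f,s_\rho g)$
is one of the pairs counted by $\kappa_\rho(G;p,q)$.
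\end{proof}

\section{Example}

Let $G$ be a triangle with $\varepsilon$ cyclic. Then
\[
\TT=\{f\in\Z^3:f(e_1)+f(e_2)+f(e_3)=0\},\qquad \FF=\Z\,(1,1,1).
\]
The coset of a vector is given by its coordinate sum modulo $3$, so we may
take $\Rep=\{(0,0,0),(1,0,0),(1,1,0)\}$. The first orientation contributes
$q+1$ to $\bar\kappa$, and each of the other two contributes
$\binom{p+2}{2}$. The total is $p^2+3p+3+q=R_G(p,q)$.

To illustrate the inverse of $\Phi$, take $p=3$ and the element of $W$ with
\[
h=(\tfrac23,\tfrac13,1),\qquad \bar f=(2,1,0),\qquad \bar g=0.
\]
The lifts $f_0=(2,-2,0)$ and $g_0=0$ give
$z=(0,1,1)=(1,1,0)+(-1,0,1)$. Hence $\rho=(1,1,0)$, $g=0$, and
$f=f_0+3(-1,0,1)=(-1,-2,3)$. Read in the orientation $\rho$, this tension
is $s_\rho f=(1,2,3)$, whose values lie in $[0,3]$ as required.

\end{document}
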